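\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sing}{{\mathfrak S}}
\newcommand{\M}{{\mathrm M}}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title{Baker's problem for almost all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every fixed $b$ the least prime solution of a typical locally soluble equation $a_1p_1+a_2p_2+a_3p_3=b$ with coefficients of size $T$ has order $T^{1/2}(\log T)^{3/2}$. For $b=0$ we determine its limit distribution, in any number $n\ge3$ of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, $b\in\Z$ and $a\in\Z^n$, and consider the equation
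\begin{equation}\label{eq:main}
\langle a,p\rangle=a_1p_1+\dots+a_np_n=b
\end{equation}
in primes $p_1,\dots,p_n$. We call $a$ \emph{admissible} if its entries are non-zero and not all of the same sign, $\gcd(a)=1$, and \eqref{eq:main} is soluble in reduced residues modulo every prime. The size of the least solution is measured by
\[
\M(a,b)=\min\bigl\{\max_i|a_i|p_i:\ p \text{ is a prime solution of \eqref{eq:main}}\bigr\}.
\]

The problem of bounding this quantity for $n=3$ goes back to Baker \cite{Baker}. Liu and Tsang \cite{LT} proved that $\M(a,b)$ is bounded by a polynomial in $|b|$ and the maximum norm $|a|_\infty$. Explicit exponents can be found in \cite{Li, CK} and, under the Generalized Riemann Hypothesis, in \cite{CLT}. A bound valid for all $a$ must allow primes of size $|a|_\infty$. For instance, if $T$ is even, then $a=(T,T+1,-T-2)$ is admissible for $b=1$, and every solution has $\max p_i\ge(T-1)/2$.

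For most $a$ with $|a|_\infty\le T$ one expects far smaller solutions. There are about $(B/\log B)^n$ prime vectors of size $B$, and the values $\langle a,p\rangle$ spread over a range of length $TB$. So the first solution should appear when the primes have size
\begin{equation}\label{eq:B}
B=(TL^n)^{\frac1{n-1}},\qquad L=\log T.
\end{equation}
Predictions of this kind have been studied through a variance over the coefficients by Br\"udern and Dietmann \cite{BD} and by Browning, Le Boudec and Sawin \cite{BLS}. The closest earlier work is that of Dede \cite{Dede}, who treats \eqref{eq:main} for $n=4$ and $b=0$. He shows that a positive proportion of these equations have a solution of the expected size, and that almost all locally soluble ones have small solutions.

In such arguments one fixes two solutions and counts the possible $a$ as lattice points. This breaks down in Baker's case $n=3$. There two solutions confine $a$ to a line whose lattice points are typically about $B^2=TL^3$ apart, which exceeds the whole range of $a$.

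Our main result determines the typical order of $\M(a,b)$ in this case. Let $G_b(T)$ be the set of admissible $a$ with $|a|_\infty\le T$, let $\prob$ refer to the uniform distribution on it, and put
\[
X_T(a)=\frac{\M(a,b)}{\bigl(|a_1\cdots a_n|\,(\log T)^n\bigr)^{\frac1{n-1}}}.
\]

\begin{theorem}\label{thm:main}
Let $n=3$, $b\in\Z$ and $D\ge1$. Then, with an absolute implied constant,
\[
\limsup_{T\to\infty}\ \prob\bigl(X_T\le D^{-1}\ \text{ or }\ X_T\ge D\bigr)\ll D^{-2}.
\]
\end{theorem}

Thus \eqref{eq:B} is correct, including the power of the logarithm.

\begin{corollary}\label{cor:main}
Let $n=3$, $b\in\Z$ and $\psi(T)\to\infty$. For all but a proportion $o(1)$ of the $a\in G_b(T)$, equation \eqref{eq:main} has a prime solution with
$\max p_i\le\psi(T)\,T^{1/2}(\log T)^{3/2}$, and none with $\max p_i\le\psi(T)^{-1}T^{1/2}(\log T)^{3/2}$.
\end{corollary}

For homogeneous equations we obtain the exact distribution. For a prime $\ell$ let $j_\ell(a)$ be the number of entries of $a$ not divisible by $\ell$, and let $c_\ell(b)$ be $\ell-1$ if $\ell\mid b$ and $-1$ otherwise. The singular series of a primitive vector $a$ is
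\begin{equation}\label{eq:sigma}
\sing(a)=\prod_\ell\sigma_\ell(a),\qquad \sigma_\ell(a)=1+c_\ell(b)(1-\ell)^{-j_\ell(a)}.
\end{equation}
Let $\nu(a)$ be the density at $0$ of $\sum_i\operatorname{sgn}(a_i)y_i$, where the $y_i$ are independent and uniform on $[0,1]$. For $n=3$ and mixed signs, $\nu(a)=1/2$.

\begin{theorem}\label{thm:law}
Let $n\ge3$, $b=0$ and $s>0$. Then
\[
\lim_{T\to\infty}\prob\bigl((n-1)^n\,\nu(a)\,\sing(a)\,X_T(a)^{n-1}>s\bigr)=e^{-s}.
\]
\end{theorem}

We do not obtain a limit law for $b\ne0$, and our results say nothing new about the worst case.

Section 2 contains the variance estimate behind Theorem \ref{thm:main}. The position of the lattice points on the line above is a Kloosterman fraction in two minors of the pair of solutions. Once the first coordinates of both solutions are fixed, these minors depend on disjoint sets of variables, and the bilinear bound of Duke, Friedlander and Iwaniec \cite{DFI} applies. These authors used it for determinant equations in \cite{DFI2}. Theorem \ref{thm:main} and Corollary \ref{cor:main} are deduced in Section 3. In Section 4 we prove Theorem \ref{thm:law} by Gallagher's method of moments \cite{Gal}, using Bienvenu's uniform version \cite{Bien} of the theorem of Green, Tao and Ziegler \cite{GT, GTZ}.

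\section{A variance estimate for ternary equations}

Throughout, $b$ is fixed, $T\to\infty$, and $B$, $L$ are given by \eqref{eq:B}. The letters $p,q$ denote vectors of primes, and $\mathrm e(t)=e^{2\pi it}$. For $W\ge1$ and any $a\in\Z^n$ put
\[
\sing_W(a)=\frac{W}{\varphi(W)^n}\,\#\bigl\{x\in((\Z/W\Z)^\times)^n:\langle a,x\rangle\equiv b \bmod W\bigr\}.
\]
For primitive $a$, the Chinese remainder theorem, Hensel lifting and orthogonality give $\sing_W(a)=\prod_{\ell\mid W}\sigma_\ell(a)$. If $a$ is admissible, no factor vanishes, so \eqref{eq:sigma} shows that $\sigma_2(a)=2$ and $\sigma_\ell(a)\ge1-(\ell-1)^{-2}$ for odd $\ell$. Since $\prod_{k\ge2}(1-k^{-2})=1/2$, admissible vectors satisfy
\begin{equation}\label{eq:lower}
\sing(a)\ge1,\qquad \sing_W(a)\ge1\quad\text{for even }W.
\end{equation}

For the rest of this section let $n=3$, so that $B^2=TL^3$. Fix a smooth function $\Phi\ge0$ with compact support in $\mathcal O=(\R\setminus\{0\})^3\times\R_{>0}^3$. Implied constants in this section may depend on $b$ and $\Phi$. For $a\in\Z^3$ and $\alpha\in\R^3$ let
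\[
R(a)=\sum_{\langle a,p\rangle=b}\Phi\Bigl(\frac aT,\frac pB\Bigr),\qquad
J(\alpha)=\int\Phi(\alpha,x)\,\delta(\langle\alpha,x\rangle)\,dx.
\]
As usual, $\delta$ means that one variable is eliminated and the integrand is divided by the absolute value of the Jacobian. The function $J$ is smooth and compactly supported.

\begin{theorem}\label{thm:var}
Let $b\ne0$, $\Phi\le1$, and $W=z!$ with an integer $z\ge2$. Then
\[
\limsup_{T\to\infty}\frac1{T^3}\sum_{a\in\Z^3}\bigl(R(a)-8\,\sing_W(a)J(a/T)\bigr)^2\le8\int J+O(z^{-1/2}).
\]
\end{theorem}

This will follow from two moment estimates.

\begin{lemma}\label{lem:first}
For fixed $b\in\Z$, $W\ge1$ and $c\in\Z^3$,
\[
\lim_{T\to\infty}\frac1{T^3}\sum_{a\equiv c\bmod W}R(a)=\frac{8\,\sing_W(c)}{W^3}\int J.
\]
\end{lemma}

\begin{proof}
Vectors $p$ with three equal entries contribute $O(BT^2)$. All other $p$ are primitive. For these, the system $\langle a,p\rangle=b$, $a\equiv c\bmod W$ is soluble exactly when $\langle c,p\rangle\equiv b\bmod W$. Its solutions then form a translate of a planar lattice of determinant $W^2|p|_2$, which has a basis of length $O_W(B)$. Hence the sum over $a$ equals
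\[
\frac{T^2}{W^2B}\int\Phi(\alpha,p/B)\,\delta(\langle\alpha,p/B\rangle)\,d\alpha+O_W(T).
\]
The congruence on $p$ selects a proportion $\sing_W(c)/W$ of the triples of reduced classes. The prime number theorem in progressions and $\log B\sim L/2$ now give the claim.
\end{proof}

Let $\kappa_W$ be the mean of $\sing_W(c)^2$ over $c\bmod W$, and let
\[
S=\sum_{p\ne q}\ \sum_{\langle a,p\rangle=\langle a,q\rangle=b}\Phi\Bigl(\frac aT,\frac pB\Bigr)\Phi\Bigl(\frac aT,\frac qB\Bigr).
\]

\begin{lemma}\label{lem:second}
Let $b\ne0$ and $W=z!$. Then
\[
\limsup_{T\to\infty}T^{-3}S\le64\,\kappa_W\int J^2+O(z^{-1/2}).
\]
\end{lemma}

The proof uses the following result from \cite{DFI}. For an integer $h\ne0$ and complex sequences $(\gamma_k)$, $(\gamma'_{k'})$ supported on $(K,2K]$ and $(K',2K']$,
\[
\sum_{\gcd(k,k')=1}\gamma_k\gamma'_{k'}\,\mathrm e\Bigl(\frac{h\overline k}{k'}\Bigr)\ll_\varepsilon\|\gamma\|_2\|\gamma'\|_2\,(|h|+KK')^{3/8}(K+K')^{11/48+\varepsilon},
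\]
where $k\overline k\equiv1\bmod k'$. Splitting by signs and dyadic ranges, we obtain for bounded sequences supported on $0<|k|,|k'|\ll B^2$, and for $0<|h|\le B^2$,
\begin{equation}\label{eq:DFI}
\sum_{\gcd(k,k')=1}\gamma_k\gamma'_{k'}\,\mathrm e\Bigl(\frac{h\overline k}{|k'|}\Bigr)\ll_\varepsilon B^{4-1/24+\varepsilon}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:second}]
In all non-zero terms $|a_i|\asymp T$ and $p_i,q_i\asymp B$.

\emph{Step 1: elimination of $a_1$.}
If $p_1=q_1$, then $a_2(p_2-q_2)=a_3(q_3-p_3)\ne0$. Once $a_2,p_2,q_2,p_3$ are chosen, the divisor bound leaves $O_\varepsilon(T^\varepsilon)$ choices for $(a_3,q_3)$, and then for $(a_1,p_1)$. So these terms contribute $O_\varepsilon(T^{1+2\varepsilon}B^3)=o(T^3)$.

Now let $p_1\ne q_1$, and put
\[
m_i=q_1p_i-p_1q_i\quad(i=2,3),\qquad\Delta=b(q_1-p_1)\ne0.
\]
The two equations for $a$ imply
\begin{equation}\label{eq:det}
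a_2m_2+a_3m_3=\Delta.
\end{equation}
Conversely, \eqref{eq:det} says that $q_1(b-a_2p_2-a_3p_3)=p_1(b-a_2q_2-a_3q_3)$. As $p_1$ and $q_1$ are coprime, each integral solution of \eqref{eq:det} extends to exactly one integral $a$. Write $g=\gcd(m_2,m_3)$. We may assume that $g\mid\Delta$, and we put $k_i=m_i/g$. Then \eqref{eq:det} has $O(1+T/\max(|k_2|,|k_3|))$ solutions of size $O(T)$. We also note that
\begin{equation}\label{eq:fibre}
\text{for fixed $p_1,q_1$, the map $(p_i,q_i)\mapsto m_i$ is $O(1)$-to-one,}
\end{equation}
because two preimages differ by an integral multiple of $(p_1,q_1)$.

Call $(p,q)$ \emph{good} if moreover $|k_2|,|k_3|>B^2L^{-11}$. By \eqref{eq:fibre}, the other pairs contribute
\[
\ll\sum_{p_1\ne q_1}\ \sum_{g\mid\Delta}B^2L^{-11}\,(B^2+TL)\ll B^6L^{-10}=T^3L^{-1}.
\]
Good pairs have $g\ll L^{11}$ and $L^{-3}\ll T/|k_3|\le L^8$.

\emph{Step 2: Poisson summation.}
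Let $(p,q)$ be good, $x=p/B$, $y=q/B$ and $\mu=y_1x_3-x_1y_3=m_3/B^2$. Let $u$ be the vector orthogonal to $x$ and $y$ with $u_2=1$. The solutions $a$ correspond to the integers
\[
a_2\equiv(\Delta/g)\,\overline{k_2}\mod|k_3|,
\]
and $a=a_2u+O(1)$, since $\Delta/m_3=O(1)$. Replacing $a$ by $a_2u$ in the weights changes $S$ by $O(B^6L^8/T)=o(T^3)$. Put
\[
F(t)=\Phi(tu,x)\Phi(tu,y).
\]
If $F$ does not vanish identically, then $|u_i|\asymp1$ for all $i$, and in particular $|m_2|\asymp|m_3|$. Hence $F$ has bounded support and $F^{(j)}\ll_j1$. The contribution of $(p,q)$ is
\begin{equation}\label{eq:poisson}
\sum_{h\in\Z}\frac{gT}{|m_3|}\,\widehat F\Bigl(\frac{hgT}{|m_3|}\Bigr)\,\mathrm e\Bigl(\frac{h(\Delta/g)\overline{k_2}}{|k_3|}\Bigr).
\end{equation}
By the rapid decay of $\widehat F$, the terms with $|h|>L^4$ add up to $O(L^{-10})$. Over all pairs this gives $o(T^3)$.

\emph{Step 3: the terms with $0<|h|\le L^4$.}
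Fix $p_1,q_1,g,h$. The coefficient of the exponential in \eqref{eq:poisson} is a smooth function of $(x_2,y_2,x_3,y_3)$. In the region $|\mu|\ge L^{-11}/2$, this function and its gradient are bounded by $L^{O(1)}$. Divide the ranges of the four variables into intervals of length $B^{-1/120}$. On each of the $O(B^{1/30})$ resulting boxes that contains a good pair, replace the coefficient by one of its values. The total error is at most $B^{4-1/120}L^{O(1)}$.

Within a box, the only condition linking $(p_2,q_2)$ with $(p_3,q_3)$ is $\gcd(k_2,k_3)=1$. Indeed, primality and the conditions $g\mid m_i$ and $|k_i|>B^2L^{-11}$ each involve only one $i$. Grouping the terms by $k_2$ and $k_3$, we get a sum of the form \eqref{eq:DFI}, with numerator $h\Delta/g\ll BL^4$. Its coefficients are bounded by \eqref{eq:fibre}. Since $1/24-1/30=1/120$, summation over the boxes and over $p_1,q_1,g,h$ gives $O_\varepsilon(B^{6-1/120+\varepsilon})=o(T^3)$.

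\emph{Step 4: the terms with $h=0$.}
We have shown that
\begin{equation}\label{eq:zero}
S=\frac T{B^2}\sum_{(p,q)\text{ good}}g\,I(x,y)+o(T^3),
\end{equation}
where
\[
I(x,y)=\frac{\widehat F(0)}{|\mu|}=\int\Phi(\alpha,x)\Phi(\alpha,y)\,\delta(\langle\alpha,x\rangle)\,\delta(\langle\alpha,y\rangle)\,d\alpha.
\]
Note that $\iint I=\int J^2$.

Consider the non-zero terms of \eqref{eq:zero} with a given $g$ and with $\rho<|\mu|\le2\rho$, where $L^{-11}\ll\rho\ll1$. Given $p$, the condition $g\mid\Delta$ puts $q_1$ in one class modulo $g/\gcd(g,b)$. Given also $q_1$, each of $q_2,q_3$ lies in one class modulo $g$ and, because $|m_2|\asymp|m_3|$, in an interval of length $O(\rho B)$. By the Brun--Titchmarsh inequality there are $O((B/L)^6\rho^2\varphi(g)^{-3})$ such pairs. As $I\ll1/\rho$, they contribute $O(T^3\rho\,g\,\varphi(g)^{-3})$. Summing over $g$ and dyadic $\rho$, we see that for any $\eta>0$ the terms with $g>z$ or $|\mu|<\eta$ contribute $O((z^{-1/2}+\eta)T^3)$.

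In the remaining terms $g$ equals $g_W=\gcd(m_2,m_3,W)$. Let $w(p,q)$ be $g_W$ if $g_W\mid\Delta$, and $0$ otherwise. This depends only on $p,q$ modulo $W$. Eliminating $c_1$ as in Step 1, we find that
\[
\#\{c\bmod W:\langle c,p\rangle\equiv\langle c,q\rangle\equiv b\}=W\,w(p,q).
\]
Therefore the mean of $w$ over reduced classes is $\kappa_W$. We bound the remaining terms by the sum of $w(p,q)I(x,y)$ over all pairs with $|\mu|\ge\eta$. By the prime number theorem in progressions, they contribute at most
\[
\frac T{B^2}\Bigl(\frac B{\log B}\Bigr)^6\Bigl(\kappa_W\iint I+o(1)\Bigr)=\Bigl(64\,\kappa_W\int J^2+o(1)\Bigr)T^3.
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Put $A=64\kappa_W\int J^2$. Lemma \ref{lem:first} for the weight $J(\alpha)\Phi(\alpha,x)$ gives $\sum_a 8R(a)\sing_W(a)J(a/T)=(A+o(1))T^3$. By Riemann sums, $\sum_a(8\sing_W(a)J(a/T))^2=(A+o(1))T^3$. Finally, $\Phi\le1$ implies $\sum_aR(a)^2\le S+\sum_aR(a)$. Now expand the square, and apply Lemma \ref{lem:second} and Lemma \ref{lem:first} with modulus $1$.
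\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

We begin with two facts valid for all $n\ge3$. By \eqref{eq:sigma}, a vector with non-zero entries of mixed signs is admissible whenever $a_1,a_2,a_3$ are pairwise coprime and $\sum a_i\equiv b\bmod2$. Such vectors have positive density, so for large $T$
\begin{equation}\label{eq:count}
\#G_b(T)\gg_nT^n.
\end{equation}
The second fact is that solutions involving an unusually small prime are rare.

\begin{lemma}\label{lem:small}
Fix $\eta,C>0$. For large $T$, the number of $a\in\Z^n$ with $|a|_\infty\le T$ for which \eqref{eq:main} has a solution with $\min p_i\le\eta B$ and $\max p_i\le CB$ is $O_n(\eta\,C^{n-2}T^n)$.
\end{lemma}

\begin{proof}
If all $p_i$ are equal, then $\sum a_i$ takes one of $O_b(1)$ values, which leaves $o(T^n)$ vectors $a$. Otherwise let $p_k$ be the largest entry and choose $p_j\ne p_k$. The $a_i$ with $i\ne j,k$ determine $a_j$ modulo $p_k$, and together with $a_j$ they determine $a_k$. So $p$ solves $O_n(T^{n-1}/p_k)$ of the equations. The total is
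\[
\ll_nT^{n-1}\,\pi(\eta B)\sum_{\substack{\ell\le CB\\ \ell\text{ prime}}}\frac{\pi(\ell)^{n-2}}\ell\ll_n\eta\,C^{n-2}\,\frac{T^{n-1}B^{n-1}}{L^n}=\eta\,C^{n-2}T^n.\qedhere
\]
\end{proof}

Now let $n=3$. For $t>0$ put
\[
\mathcal R_t=\bigl\{(\alpha,x)\in\mathcal O:|\alpha|_\infty<1,\ |\alpha_i|x_i<t\,|\alpha_1\alpha_2\alpha_3|^{1/2}\text{ for all }i\bigr\}.
\]
For $|a|_\infty<T$ we have $X_T(a)<t$ if and only if some solution has $(a/T,p/B)\in\mathcal R_t$. If $\Phi$ is replaced by the indicator function of $\mathcal R_t$, then $J(\alpha)=t^2/2$ for $\alpha\in(-1,1)^3$ with non-zero entries of mixed signs, and $J(\alpha)=0$ otherwise. Hence
\begin{equation}\label{eq:J}
\int J\le3t^2\qquad\text{whenever }\Phi\le1_{\mathcal R_t}.
\end{equation}
Fix a small $\varepsilon>0$, and let $\mathcal A$ be the set of $\alpha$ with mixed signs and $\varepsilon\le|\alpha_i|\le1-\varepsilon$ for all $i$. All but $O(\varepsilon T^3)$ elements of $G_b(T)$ lie in $T\mathcal A$, and we consider only these.

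If $X_T(a)\le1/D$, then a minimal solution has $\max p_i\le B/\varepsilon$. By Lemma \ref{lem:small}, after discarding $O(\varepsilon T^3)$ vectors we may assume that it has $\min p_i\ge\varepsilon^2B$. Then $(a/T,p/B)$ lies in a fixed compact subset of $\mathcal R_{2/D}$. Choose $\Phi\le1_{\mathcal R_{2/D}}$ equal to $1$ on this subset, so that $R(a)\ge1$. By Lemma \ref{lem:first} and \eqref{eq:J}, there are at most $(96D^{-2}+o(1))T^3$ such $a$.

For the upper tail, first let $b\ne0$. Choose $\Phi\le1_{\mathcal R_D}$ with $J\ge D^2/4$ on $\mathcal A$. If $X_T(a)\ge D$, then $R(a)=0$, so by \eqref{eq:lower} the term of $a$ in Theorem \ref{thm:var} is at least $4D^4$. Using \eqref{eq:J} and taking $z$ arbitrarily large, we find that there are at most $(6D^{-2}+o(1))T^3$ such $a$.

For $b=0$ we use Theorem \ref{thm:law}, whose proof does not depend on Theorem \ref{thm:main}. Together with \eqref{eq:lower} it gives $\limsup\prob(X_T\ge D)\le e^{-4D^2}$. In view of \eqref{eq:count}, Theorem \ref{thm:main} follows on letting $\varepsilon\to0$.

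For Corollary \ref{cor:main}, let $P$ be the least value of $\max p_i$ over all solutions. Then $\M(a,b)/T\le P\le\M(a,b)/\min|a_i|$. With probability $1-O(\varepsilon)-o(1)$ we have $\min|a_i|\ge\varepsilon T$ and $\varepsilon\le X_T\le1/\varepsilon$, and then $\varepsilon^{5/2}B\le P\le\varepsilon^{-2}B$. Since $\varepsilon$ is arbitrary, the corollary follows.

\section{Proof of Theorem \ref{thm:law}}

Let $b=0$, $d=n-1$, $N=T^{1/d}$ and $H=L^{n/d}$, so that $B=NH$. Again $W=z!$. Implied constants may now depend on $n$. For an $n\times d$ matrix $U$ let $\wedge U$ be the vector of its signed maximal minors. If $U$ is integral and $a=\wedge U$ is primitive, then the integral solutions of $\langle a,x\rangle=0$ are exactly the vectors $Um$ with $m\in\Z^d$. We shall choose $U$ at random instead of $a$, which makes the coordinates of $Um$ independent.

We need the following case of Bienvenu's theorem \cite{Bien}. Fix $r$ and $A$. Let $\psi_1,\dots,\psi_r$ be affine forms on $\Z^d$ with integral coefficients of size $O(\log^AN)$, whose linear parts are non-zero and pairwise non-proportional. Let $\mathcal C$ be a convex body of volume $\gg N^d$, contained in a ball of radius $O(N)$ about the origin, on which all $\psi_j$ are positive. Suppose that none of the local factors
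\[
\beta_\ell=(1-1/\ell)^{-r}\,\ell^{-d}\,\#\{v\bmod\ell:\ell\nmid\psi_1(v)\cdots\psi_r(v)\}
\]
vanishes. Then, uniformly in these data,
\begin{equation}\label{eq:bien}
\sum_{v\in\mathcal C\cap\Z^d}\ \prod_{j=1}^r\Lambda(\psi_j(v))=(1+o(1))\vol(\mathcal C)\prod_\ell\beta_\ell.
\end{equation}

Call a class $U_0\bmod W$ \emph{soluble} if $\gcd(\wedge U_0,W)=1$ and $\sing_W(\wedge U_0)>0$.

\begin{lemma}\label{lem:moments}
Fix a soluble class $U_0$, a closed axis-parallel cube $\mathcal Q\subset\R^{n\times d}$, and a convex body $K\subset\R^d$ with $VK\subset\R^n_{>0}$ for all $V\in\mathcal Q$. Let $U$ be uniform among the integral matrices in $N\mathcal Q$ congruent to $U_0$. Put
\[
Z=\#\{m\in HK\cap\Z^d:Um\text{ has prime entries}\},\quad\lambda=d^n\sing_W(\wedge U_0)\vol K.
\]
Then for $1\le r\le z/2$,
\[
\limsup_{T\to\infty}\bigl|\lambda^{-r}\,\mathbb E\,Z(Z-1)\cdots(Z-r+1)-1\bigr|\ll_{r}z^{-1/2}.
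\]
\end{lemma}

\begin{proof}
All entries of $Um$ are $\asymp B$. So $m$ can be counted by $Z$ only if it is primitive and lies in the set $\mathcal M$ of those $m\in HK\cap\Z^d$ for which the entries of $U_0m$ are coprime to $W$. Modulo $W$, the map $m\mapsto U_0m$ is a bijection onto the solutions of $\langle\wedge U_0,x\rangle\equiv0$. Hence
\begin{equation}\label{eq:M}
\#\mathcal M\sim H^d\vol K\cdot\sing_W(\wedge U_0)\Bigl(\frac{\varphi(W)}W\Bigr)^n=\lambda\Bigl(\frac{L\varphi(W)}{dW}\Bigr)^n.
\end{equation}
An imprimitive element of $\mathcal M$ is divisible by a prime exceeding $z$, and such elements have proportion at most $1/z+o(1)$. So all but a proportion $O_r(1/z)+o(1)$ of the tuples $\mathbf m=(m_1,\dots,m_r)\in\mathcal M^r$ consist of distinct primitive vectors. Only these tuples contribute to the factorial moment, and we restrict to them. Their members lie in an open half-space, so they are pairwise non-proportional.

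The rows of $U$ are independent. Write a row as $u_0+Wv$ and apply \eqref{eq:bien} to the forms $\psi_j(v)=\langle u_0+Wv,m_j\rangle$, whose coefficients are $O_{K,W}(H)$. Proper prime powers are negligible, and $\log B\sim L/d$. Thus the probability that all entries of $Um_1,\dots,Um_r$ are prime is
\[
(1+o(1))\Bigl(\frac{dW}{L\varphi(W)}\Bigr)^{rn}\beta(\mathbf m)^n,\qquad\beta(\mathbf m)=\prod_{\ell>z}\beta_\ell.
\]
Here the factors $\beta_\ell$ with $\ell>z$ are positive and do not depend on the row. By \eqref{eq:M}, it remains to show that $|\beta(\mathbf m)^n-1|$ has mean $O_r(z^{-1/2})+o(1)$.

Let $g_{jk}$ be the greatest common divisor of the $2\times2$ minors of $(m_j,m_k)$. For $\ell>z$ we have $\log\beta_\ell\ll_r1/\ell$, and $\log\beta_\ell\ll_r1/\ell^2$ if $\ell$ divides no $g_{jk}$. So, for some $C=C(r,n)$,
\begin{align*}
|\beta(\mathbf m)^n-1|&\ll_r\frac1z+\sum_{j<k}\Bigl(\prod_{\ell\mid g_{jk},\ \ell>z}\Bigl(1+\frac C\ell\Bigr)-1\Bigr)\\
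&\ll_r\frac1z+\sum_{j<k}\ \sum_{\substack{f\mid g_{jk},\ f>z\\ \gcd(f,W)=1}}f^{-1/2}.
\end{align*}
Since $0<g_{jk}\ll_KH^2$, the divisors $f>H$ contribute $o(1)$. The condition $f\mid g_{jk}$ says that $m_k$ is a multiple of $m_j$ modulo $f$. The proportion of tuples satisfying it is $O_{r,K,W}(1/f)$ uniformly for $f\le H$. For fixed $f$ its upper limit is $O_r(f^{1-d})$, independently of $K$ and $W$. By dominated convergence, the upper limit of the mean is $\ll_r1/z+\sum_{f>z}f^{-3/2}\ll z^{-1/2}$.
\end{proof}

Fix $s>0$ and a small $\varepsilon>0$. The Bonferroni inequalities and Lemma \ref{lem:moments} show that, if $z$ is large in terms of $n,s,\varepsilon$, then
\begin{equation}\label{eq:void}
\limsup_{T\to\infty}\bigl|\mathbb P(Z=0)-e^{-\lambda}\bigr|\le\varepsilon
\end{equation}
for all $U_0,\mathcal Q,K$ as in the lemma with $\lambda\le2s$. We fix such a $z$ with $z\ge\varepsilon^{-2}$.

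\emph{Truncating the singular series.}
Let $G'$ be the set of primitive $a$ with $|a|_\infty\le T$, non-zero entries of mixed signs, and $\sing_W(a)>0$. It contains $G_0(T)$. For a prime $\ell$, the number of $a\in G'$ with $j_\ell(a)=1$ is $O(T^n/\ell^2)$. The number with $j_\ell(a)=2$ is $O(T^n/\ell)$, and these have $\sigma_\ell(a)=1+O(1/\ell)$. All others have $\sigma_\ell(a)=1+O(1/\ell^2)$. By Markov's inequality, all but $O(\varepsilon T^n)$ elements of $G'$ are admissible and satisfy $\sing(a)=(1+O(\varepsilon))\sing_W(a)$. Put
\[
Y(a)=d^n\nu(a)\sing_W(a)X_T(a)^d.
\]
By \eqref{eq:count}, it suffices to prove the following for each fixed $t\in[s/2,3s/2]$: the proportion of $a\in G'$ with $Y(a)>t$ is $e^{-t}+O(\varepsilon)+o(1)$.

\emph{Passing to bases.}
Let $\mathcal F$ be the open set of real $n\times d$ matrices $V$ whose Gram matrix lies in the interior of Minkowski's reduction cone, and for which $\alpha=\wedge V$ has mixed signs and $0<|\alpha_i|<1$ for all $i$. A lattice with a basis $U\in N\mathcal F$ has exactly two such bases, namely $\pm U$.

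The number of $a$ with $|a|_\infty\le T$ that are orthogonal to a primitive vector $v$ of length at most $\theta N$ is $\ll\sum_vT^d/|v|_2\ll\theta^dT^n$. For the other $a$, a reduced basis of $a^\perp\cap\Z^n$ has entries $O_\theta(N)$. Moreover, $\mathcal F$ is semialgebraic, so its intersection with any ball is Jordan measurable. Hence there is a finite union of closed cubes $\mathcal F_0=-\mathcal F_0\subset\mathcal F$ such that all but $O(\varepsilon T^n)$ of the pairs $\pm a$ in $G'$ correspond to a pair of bases $\pm U\in N\mathcal F_0$.

Conversely, let $U\in N\mathcal F_0$ be integral and in a soluble class. If $\wedge U$ is primitive, it lies in $G'$. Otherwise $U$ spans a sublattice of some index $f>z$ in $a^\perp\cap\Z^n$, where $0<|a|_\infty\le T/f$. Since $\Z^d$ has $O(f^{d-1/2})$ sublattices of index $f$, the number of such $U$ is
\[
\ll\sum_{f>z}(T/f)^nf^{d-1/2}\ll\varepsilon T^n.
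\]
So, at the cost of $O(\varepsilon)$, we may sample $U$ uniformly from the integral matrices of $N\mathcal F_0$ in soluble classes, and take $a=\wedge U$.

\emph{Conclusion.}
Fix a soluble class $U_0$. For $V\in\mathcal F_0$ and $\alpha=\wedge V$ define $\xi>0$ and $K(V)$ by
\[
\xi^d=\frac{t\,|\alpha_1\cdots\alpha_n|}{d^n\nu(\alpha)\sing_W(\wedge U_0)},\qquad
K(V)=\{y\in\R^d:0<|\alpha_i|(Vy)_i\le\xi\text{ for all }i\}.
\]
If $U=NV$ lies in the class $U_0$ and $a=\wedge U$ is primitive, then $Y(a)>t$ holds exactly when no integral $m\in HK(V)$ makes all entries of $Um$ prime. The map $V$ carries Lebesgue measure to $\delta(\langle\alpha,x\rangle)\,dx$. Hence $\vol K(V)=\nu(\alpha)\xi^d/|\alpha_1\cdots\alpha_n|$, that is,
\[
d^n\sing_W(\wedge U_0)\vol K(V)=t.
\]

The sets $VK(V)$ are uniformly bounded. By Lemma \ref{lem:small} we can therefore choose $\eta>0$, the same for all classes, such that only $O(\varepsilon T^n)$ vectors $a$ have a prime solution $Um$ with $m\in HK(V)$ and an entry below $\eta B$.

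By continuity and compactness, we can subdivide $\mathcal F_0$ into finitely many cubes $\mathcal Q$ with the following property. For each $\mathcal Q$ and each soluble class there are convex bodies $K^-$ and $K^+$ satisfying the hypothesis of Lemma \ref{lem:moments}, with $|\lambda-t|\le\varepsilon$, such that for all $V\in\mathcal Q$
\[
K^-\subset K(V),\qquad\{y\in K(V):\min_i(Vy)_i\ge\eta\}\subset K^+.
\]
Let $Z^\pm$ be the corresponding counts. Apart from the vectors already discarded, $Z^+=0$ implies $Y(a)>t$, which in turn implies $Z^-=0$. By \eqref{eq:void}, the events $Z^\pm=0$ have probability $e^{-t}+O(\varepsilon)+o(1)$ on every cube and class. Averaging over the cubes and classes gives the required proportion, and letting $\varepsilon\to0$ proves Theorem \ref{thm:law}.

\end{document}
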